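\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{exam}[theo]{Example}

\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\R}{\mathbf R}
\newcommand{\N}{\mathbf N}
\newcommand{\F}{\mathbf F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\wh}{\widehat}
\newcommand{\fab}{\mathrm{fab}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\init}{in}

\begin{document}

\title[Novikov homology and finite coverings]
{Novikov homology, finite coverings and acyclicity cones}
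\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a finite connected CW complex of any dimension whose
fundamental group is virtually RFRS. We prove that the classes
$\xi\in H^1(X,\R)$ for which the Novikov homology of the universal
covering vanishes form a finite union of open polyhedral cones. This
set is the vanishing set of the twisted Novikov homology of a single
representation, and it is described by finitely many Laurent
polynomials attached to one finite covering of $X$.

For a compact 3-manifold of zero Euler characteristic no assumption on
the group is needed, and the regular representation of one finite
quotient suffices. Thus one twisted Alexander polynomial determines
all the Thurston cones. This answers a question of A.~Pajitnov.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a finite connected CW complex, let $G=\pi_1(X)$, and let
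$\xi:G\to\R$ be a homomorphism. For a commutative ring $R$, the
Novikov ring $\wh{RG}_\xi$ consists of the series $\sum n_gg$ having,
for each $c$, only finitely many non-zero terms with $\xi(g)\le c$. Put
$$
\cV_h(X)=\{\xi\in H^1(X,\R)\setminus\{0\}\mid H_*(X;\wh{\Z G}_\xi)=0\}.
$$
When $X$ is a closed manifold, $\cV_h(X)$ contains the set $\cV(X)$ of
classes of closed 1-forms without zeros.

The ring $\wh{\Z G}_\xi$ is hard to compute with. A.~Pajitnov
\cite{P} studied the following commutative approximation. Write
$G_\fab=H_1(G)/\mathrm{Tors}$. Given a representation
$\rho:G\to GL(n,R)$, let $G$ act on $(\wh{R[G_\fab]}_\xi)^n$ by the
tensor product of $\rho$ and the projection onto $G_\fab$. The homology
of $X$ with these coefficients is the {\it twisted Novikov homology}.
A non-zero class $\xi$ is {\it $\rho$-acyclic} if this homology
vanishes, and the set of such classes is denoted by $\cV_{alg}(X,\rho)$.
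The action of $G$ extends to $\wh{\Z G}_\xi$, and therefore
\begin{equation}\label{f:incl}
\cV_h(X)\subset\cV_{alg}(X,\rho)\quad\text{for every }\rho .
\end{equation}

\begin{defi}
An {\it open polyhedral cone} in $H^1(X,\R)$ is a set given by finitely
many strict homogeneous linear inequalities with integer coefficients.
An element of a group ring is {\it $\xi$-monic} if $\xi$ attains its
minimum on the support at exactly one point, and the coefficient at
this point is invertible.
\end{defi}

The main result of \cite{P} concerns dimension three.

\begin{theo}[{\cite[Theorems 1.6 and 5.5]{P}}]\label{t:paj}
Let $M$ be a compact connected 3-manifold with $\chi(M)=0$, and let
$\rho$ be a representation over a factorial ring. A non-zero class
$\xi$ is $\rho$-acyclic if and only if the twisted Alexander polynomial
of $\rho$ is $\xi$-monic. The set $\cV_{alg}(M,\rho)$ is either
$H^1(M,\R)\setminus\{0\}$ or a finite disjoint union of open
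polyhedral cones.
\end{theo}

This theorem describes upper bounds for $\cV_h(M)$, but not the set
itself. In \cite[\S5.3]{P} it is asked for which closed 3-manifolds
$\cV(M)$ is the intersection of the sets $\cV_{alg}(M,\rho)$ over all
integral representations.

Much has been proved since then. S.~Friedl and S.~Vidussi
\cite{FV1,FV2} showed that each non-fibred integral class of a
3-manifold is detected by a finite quotient, which depends on the
class. J.-Cl.~Sikorav \cite{Sik} treated real classes when the group is
virtually residually torsion-free nilpotent. His proof uses all finite
quotients, and rests on a criterion for the invertibility of one square
matrix. Y.~Liu and A.~Suciu \cite{LS} recovered the non-fibred
classes of an orientable 3-manifold as the closure of an infinite union
of twisted tropical varieties, and asked for which spaces and in which
degrees such bounds are sharp. Beyond dimension three there are
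detection results for particular families, among them products of limit
groups \cite{HuK} and, in degree one, K\"ahler groups \cite{Su}.
D.~Kielak \cite{Ki1} obtained polyhedrality in cases, such as
free-by-cyclic groups, where the problem again reduces to square
matrices.

We describe the set $\cV_h(X)$ itself, in every dimension, by means of
one representation.

\begin{defi}[\cite{Ag}]\label{d:rfrs}
A group $G$ is {\it RFRS} if it has a chain
$G=G_0\supset G_1\supset\cdots$ of normal subgroups of finite index
with trivial intersection, such that $G_{i+1}$ contains the kernel of
$G_i\to(G_i)_\fab$ for every $i$.
\end{defi}

Subgroups of right-angled Artin groups, and hence all virtually special
groups, are virtually RFRS \cite{Ag}. For a subgroup $H\subset G$ of
finite index, let $\rho_H$ be the representation of $G$ in
$\Z G\otimes_{\Z H}\Z[H_\fab]$. This is a free module of rank $[G:H]$
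over the factorial ring $R=\Z[H_\fab]$. Here is our main result.

\begin{theo}\label{t:main}
Let $X$ be a finite connected CW complex whose fundamental group $G$ is
virtually RFRS. There are a normal subgroup $H\subset G$ of finite
index and a finite set $F\subset\Z[H_\fab]$ such that, for every
non-zero $\xi\in H^1(X,\R)$, the following conditions are equivalent:
\begin{enumerate}
\item $H_*(X;\wh{\Z G}_\xi)=0$;
\item $\xi$ is $\rho$-acyclic for every representation $\rho$;
\item $\xi$ is $\rho_H$-acyclic;
\item some element of $F$ is $\xi$-monic.
\end{enumerate}
In particular, $\cV_h(X)=\cV_{alg}(X,\rho_H)$ is a finite union of open
polyhedral cones.
\end{theo}

The set $F$ lies in the annihilator of the homology of the maximal free
abelian covering of $\widetilde X/H$. In Subsection \ref{su:examples} we
show that the assumption on $G$ cannot be omitted, that $R$ cannot be
replaced by $\Z$, and that the cones cannot always be chosen disjoint.
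The theorem concerns vanishing in all degrees at once, and the proof
gives no bound on the index of $H$.

\begin{coro}\label{c:sigma}
If $G$ is a virtually RFRS group of type $FP$, then the
Bieri--Neumann--Strebel--Renz invariant $\Sigma^\infty(G;\Z)$ is the set
of rays in a finite union of open polyhedral cones.
\end{coro}

In dimension three we remove the assumption on the group and obtain an
integral representation.

\begin{theo}\label{t:three}
Let $M$ be a compact connected 3-manifold with $\chi(M)=0$. There is a
finite quotient $Q$ of $\pi_1(M)$ whose regular representation $\rho$
over $\Z$ satisfies
$$\cV_h(M)=\cV_{alg}(M,\rho).$$
If $M$ is closed, a non-zero class $\xi\in H^1(M,\R)$ contains a closed
1-form without zeros if and only if the twisted Alexander polynomial of
$\rho$ is $\xi$-monic.
\end{theo}

So the equality asked about in \cite{P} holds for every closed
3-manifold, and it is attained by one representation.

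Let us describe the proof of Theorem \ref{t:main} and the origin of the
ideas used in it. If no finite covering suffices, we obtain a sequence
of exceptional classes. Its limit is a character with values in an
ordered abelian group. We attach to this limit a ring of series, and
prove that acyclicity over this ring is detected in virtually abelian
quotients (Theorem \ref{t:detect}). The proof is an induction on the
length of the chain complex. Each step replaces the group by a subgroup
and the complex by a shorter one with the same homology.

This step is modelled on three known results: Kielak's virtual fibring
theorem \cite{Ki2}, Ranicki's criterion for finite domination
\cite{Ra}, and Fisher's theorem on the drop of cohomological dimension
\cite{Fi2}. They do not apply to our rings, and we prove what is needed
directly. The use of orders coming from the RFRS chain follows B.~Okun
and K.~Schreve \cite{OS}. Inverting group ring elements as monotone
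operators goes back to N.~Dubrovin \cite{Du}. Comparing fractions with
their images in amenable quotients is an idea of \cite{JZ,Sik}. Our
series are a non-commutative form of grid-based series \cite{vdH}.
The passage from valued fields to $\Z$ imitates the commutative theory
of R.~Bieri and J.~Groves \cite{BG}, and the reduction to finitely many
primes also occurs in \cite{FIK}.

\medskip
\centerline{\bf Notes on the terminology.}
\smallskip

We put $\N=\{0,1,2,\dots\}$. Chain complexes consist of right modules.
The involution $g\mapsto g^{-1}$ turns our conventions into those of
\cite{P}. A {\it perfect complex} is a bounded complex of finitely
generated projective modules. We regard its modules as images of
idempotent matrices, and its maps as matrices. A perfect complex $C$
over $\Lambda$ is {\it acyclic over} $\Lambda'$, for a given ring
homomorphism $\Lambda\to\Lambda'$, if $C\otimes_\Lambda\Lambda'$ is
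acyclic. An acyclic perfect complex is contractible, so this property
survives any further change of rings. Orders on groups are total.

\section{Novikov homology and change of coefficients}

In this section $G$ is any finitely generated group and $C$ is a perfect
complex over $\Z G$.

\subsection{Finite coverings}

If $H\subset G$ has finite index, then
\begin{equation}\label{f:ind}
\wh{\Z G}_\xi=\Z G\otimes_{\Z H}\wh{\Z H}_\xi .
\end{equation}
Hence $C$ is acyclic over $\wh{\Z G}_\xi$ if and only if its restriction
$C|_H$ is acyclic over $\wh{\Z H}_\xi$.

\begin{defi}
A homomorphism $\xi:G\to\R$ is {\it $H$-acyclic} if $C|_H$ is acyclic
over $\wh{\Z[H_\fab]}_\xi$.
\end{defi}

\begin{lemm}\label{l:covers}
\begin{enumerate}
\item If $C$ is acyclic over $\wh{\Z G}_\xi$, then $\xi$ is $H$-acyclic.
\item If $H'$ is a normal subgroup of finite index in $H$ and $\xi$ is
$H'$-acyclic, then $\xi$ is $H$-acyclic.
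\item If $C=C_*(\widetilde X)$ and $\xi\ne0$, then $\xi$ is $H$-acyclic if
and only if it is $\rho_H$-acyclic.
\end{enumerate}
\end{lemm}

\begin{proof}
(1) follows from \eqref{f:ind}. For (2), let $N$ be the kernel of
$H'\to H'_\fab$. By \eqref{f:ind} for $H'_\fab\subset H/N$, the complex
$C|_H$ is acyclic over $\wh{\Z[H/N]}_\xi$, and this ring maps to
$\wh{\Z[H_\fab]}_\xi$.

(3) By Shapiro's lemma, the $\rho_H$-twisted complex is the tensor
product of $C|_H$ with the Novikov ring of $H_\fab\times G_\fab$ for the
character $(0,\xi)$. Here $H$ acts through the diagonal embedding of
$H_\fab$. Restricting series to the diagonal shows that this ring
contains $\wh{\Z[H_\fab]}_\xi$ as a subring and as a direct summand of
$H$-modules. The assertion follows.
\end{proof}

\subsection{Monic annihilators}

The next proposition is a form of the Bieri--Groves theorem \cite{BG}.
We need a finite set of polynomials over $\Z$, so we include a proof. It
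adapts the usual constructions of universal Gr\"obner bases and tropical
bases \cite{Sikora,MS}.

\begin{prop}\label{p:monic}
Let $A$ be a finitely generated free abelian group and $D$ a perfect
complex over $\Z A$. The annihilator $I$ of $H_*(D)$ has a finite subset
$F$ such that, for every $\eta:A\to\R$, the complex $D$ is acyclic over
$\wh{\Z A}_\eta$ if and only if some element of $F$ is $\eta$-monic.
\end{prop}

\begin{proof}
If $f\in I$, then $D$ is acyclic over $\Z A[1/f]$. If $f$ is
$\eta$-monic, this ring maps to $\wh{\Z A}_\eta$. Conversely, truncate a
contraction over $\wh{\Z A}_\eta$ at a high level. We get a chain map
$\kappa:D\to D$, homotopic to the identity, whose matrix is supported in
$\{\eta>0\}$. By the Cayley--Hamilton theorem the $\eta$-monic element
$\det(1-\kappa)$ lies in $I$. It remains to find a finite $F\subset I$
which contains an $\eta$-monic element whenever $I$ does.

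Map $S=\Z[x_0,\dots,x_n]$ onto $\Z A$, sending $x_0$ to $1$ and the other
variables to generators of the monoid $A$. Let $J\subset S$ be the ideal
spanned by the homogeneous polynomials with image in $I$. Each $\eta$
gives a weight $w$ on monomials. Let $\init_wf$ be the part of $f$ of
least weight. Then $I$ contains an $\eta$-monic element if and only if
$\init_wf$ is a monomial with coefficient $1$ for some homogeneous
$f\in J$.

For a group order $<$ on $\Z^{n+1}$, let $J_<$ be the ideal spanned by the
lowest terms, coefficients included, of the homogeneous elements of $J$.
It is finitely generated, so $J_<\subset J_{<'}$ for all $<'$ near $<$ in
the compact space of orders. This inclusion is an equality. Indeed, an
echelon basis of the lattice $J_d$ of elements of degree $d$ shows that
$(J_<)_d=\bigoplus_{\mu\in Y}\Z c_\mu\mu$. Here $Y$ is a set of
$\operatorname{rk}J_d$ monomials, and $\prod|c_\mu|$ is the index in
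$\Z^Y$ of the projection of $J_d$. The inclusion gives $Y=Y'$ and
$c'_\mu\mid c_\mu$, and the two products are equal.

By compactness, there are homogeneous $f_1,\dots,f_r\in J$ whose lowest
terms generate $J_<$ for every $<$. Given $w$, choose an order refining
it. The division algorithm terminates, since each degree has finitely
many monomials. It shows that $\init_wf\in(\init_wf_1,\dots,\init_wf_r)$
for every homogeneous $f\in J$.

Sort the weights into finitely many classes according to the tuple
$(\init_wf_k)_k$. Suppose that for some class there is a monomial
$\mu=\sum q_k\init_wf_k$. Grade $S$ by the quotient of $\Z^{n+1}$ by the
differences of exponents occurring in one and the same $\init_wf_k$. We
may assume that each $q_k\init_wf_k$ is homogeneous of the degree of
$\mu$ in this grading. Then $\init_{w'}(\sum q_kf_k)=\mu$ for all $w'$ in
the class. Let $F$ consist of the images of these polynomials
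$\sum q_kf_k$, one for each such class.
\end{proof}

\subsection{Reduction to valued fields}

From now on $K$ denotes one of the fields $\Q$, $\F_p$, $\Q_p$. The
valuation $v:K^\times\to\Z$ is zero in the first two cases and $p$-adic
in the third. For $\lambda>0$ let $\wh{KG}_{\xi,\lambda}$ be the ring of
series $\sum n_gg$ over $K$ having, for each $c$, finitely many non-zero
terms with $\lambda v(n_g)+\xi(g)\le c$. The ring $\wh{\Z G}_\xi$ maps to
it. When $v=0$ it is $\wh{KG}_\xi$.

\begin{prop}\label{p:glue}
Let $m\ge1$. Assume that $C$ is acyclic over $\wh{\Z[1/m]G}_\xi$, and
also over $\wh{\F_pG}_\xi$ and $\wh{\Q_pG}_{\xi,\lambda}$ for all primes
$p\mid m$ and all $\lambda>0$. Then $C$ is acyclic over $\wh{\Z G}_\xi$.
\end{prop}

\begin{proof}
Otherwise let $E$ be the lowest non-zero homology module of
$C\otimes\wh{\Z G}_\xi$. It has finitely many generators $e_l$, and its
tensor product with each of the listed rings is zero. Let $E_r$ be the
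group of sums $\sum e_lx_l$ with all $x_l$ supported in $\{\xi\ge r\}$.
Then $E=\bigcup_rE_r$.

Over each listed ring, the basis vectors of the free module on the $e_l$
are linear combinations of relations of $E$. For the first ring, truncate
the coefficients of these combinations and clear denominators. This gives
$b\ge1$ with
\begin{equation}\label{f:r1}
m^bE_r\subset E_{r+1}\quad\text{for all }r .
\end{equation}
Fix $p\mid m$. The second ring gives $E=pE$, so for some $c$
\begin{equation}\label{f:r2}
E_r\subset pE_{r-c}\quad\text{for all }r .
\end{equation}
For the third ring, approximate the coefficients by elements of
$\Z[1/p]G$ and multiply by a common denominator $p^a$. We obtain
$p^ae_l=\sum_t e_tx_{tl}$, where every term $ng$ of
$x_{tl}\in\wh{\Z G}_\xi$ satisfies $\lambda v(n)+\xi(g)\ge\lambda a+1$.
All but finitely many terms have $\xi(g)\ge\lambda a+1$. So there is a
finite set $Y$ of pairs $(k,s)\in\Z\times\R$, with $k\ge-a$ and
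$\lambda k+s>0$, such that
\begin{equation}\label{f:r3}
p^aE_r\subset\sum_{(k,s)\in Y}p^{a+k}E_{r+s}\quad\text{for all }r .
\end{equation}

Put $E'_r=E_r\otimes\Z_{(p)}$ and
$Z=\{(i,r)\in\N\times\R\mid p^iE'_r\not\subset E'_1\}$. We have $r<1$ on
$Z$. Suppose $Z\ne\emptyset$. The function $\lambda i+r$ is bounded above
on $Z$ for small $\lambda>0$ by \eqref{f:r1}, and unbounded for
$\lambda>c$ by \eqref{f:r2}. Let $\lambda_0\in(0,\infty)$ be the supremum
of the $\lambda$ for which it is bounded above. Take $a$ and $Y$ as in
\eqref{f:r3} for $\lambda_0$. Choose $\lambda'<\lambda_0<\lambda''$ such
that $\lambda'k+s$ and $\lambda''k+s$ are positive on $Y$.

Some point of $Z$ satisfies $\lambda''i+r>\lambda''a+1$. Every such point
has $i>a$, so by \eqref{f:r3} its translate by some element of $Y$ is
again such a point. Iterating, we see that $\lambda'i+r$ is unbounded
above on $Z$. This contradicts $\lambda'<\lambda_0$.

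Thus $Z=\emptyset$, and $(E/E_1)\otimes\Z_{(p)}=0$ for all $p\mid m$. By
\eqref{f:r1} each element of $E/E_1$ is killed by a power of $m$. Hence
$E=E_1$. So the row $e=(e_l)$ satisfies $e=ex$ for a matrix $x$ supported
in $\{\xi\ge1\}$. Since $1-x$ is invertible, $E=0$, a contradiction.
\end{proof}

\section{Controlled series}

Here we construct a substitute for the Novikov ring for characters with
values in an ordered abelian group. Its elements converge for all nearby
real characters.

\subsection{Controlled sets}

Let $\Omega$ be an ordered abelian group. For
$(\omega,\ell)\in\Omega\times\N$ we call $\omega$ the {\it weight} and
$\ell$ the {\it length}.

\begin{defi}
A set $S\subset\Omega\times\N$ is {\it controlled} if there are
$\omega_0\in\Omega$, positive elements $\omega_1,\dots,\omega_r$ (the
{\it generators}) and a constant $c$ such that every $(\omega,\ell)\in S$
satisfies
$$
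\omega=\omega_0+\sum n_k\omega_k,\qquad \ell\le c\Big(1+\sum n_k\Big)
\qquad\text{for some }n\in\N^r .
$$
\end{defi}

A homomorphism to another ordered group which is positive on the
generators takes $S$ to a controlled set. Products of ordered groups are
ordered lexicographically, with the first factor dominant.

\begin{lemm}\label{l:sets}
Finite sets are controlled. So are subsets, finite unions and finite sums
of controlled sets. Let $S$ be controlled.
\begin{enumerate}
\item The weights of $S$ form a well-ordered set, and each of them occurs
with finitely many lengths.
\item For $u>0$, the pairs $(\omega+nu,\ell')$ with $(\omega,\ell)\in S$,
$n\in\N$, $\ell'\le\ell$ form a controlled set.
\item If all weights of $S$ are positive, the monoid generated by $S$ is
controlled.
\item Let $B$ be an ordered finitely generated abelian group with a word
norm, and let $c'>0$. The pairs $((\omega,b),\ell)$ with
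$(\omega,\ell)\in S$ and $\|b\|\le c'(1+\ell)$ form a controlled subset of
$(\Omega\times B)\times\N$.
\item If $\Omega=\Gamma\times\Z$ and the $\Z$-components of the weights of
$S$ are bounded above, then the image of $S$ in $\Gamma\times\N$ is
controlled.
\end{enumerate}
\end{lemm}

\begin{proof}
For a union of two sets, keep the smaller $\omega_0$ and add the
difference, if non-zero, to the generators. The other preliminary
assertions and (2) are immediate.

By Dickson's lemma, an infinite sequence in $\N^r$ has a term which is
coordinatewise at most some later term. So the map
$n\mapsto\sum n_k\omega_k$ has finite fibres and well-ordered image. This
gives (1).

(3) The set of $n$ with $\omega_0+\sum n_k\omega_k>0$ has finitely many
minimal elements. Add the corresponding weights to the generators. Then
for each $(\omega,\ell)\in S$ the weight $\omega$ is a sum of $t\ge1$
generators with $\ell\le c''t$, for a fixed $c''$. This property is
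preserved by addition.

(4) The element $b$ is a sum of $1+\sum n_k$ elements of a fixed finite
ball $B'\subset B$. So our set is a finite union of controlled sets with
generators $(\omega_k,b')$, where $k\ge1$ and $b'\in B'$.

(5) Generators with zero $\Gamma$-component have $\Z$-component at least
$1$. Suppose a weight of $S$ is written with $t'$ such generators and $t$
others. The upper bound gives $t'\le c''(1+t)$, and the assertion follows.
\end{proof}

\subsection{Controlled matrices}

Fix the field $K$ and a positive element $u\in\Omega$. When $\Omega$ is
replaced by $\Omega\times B$, the element $u$ is replaced by $(u,0)$. Let
$L$ be a group with a symmetric subadditive length function
$|\cdot|:L\to\N$ whose balls are finite. A {\it weighted set} is a subset
$Y\subset L$ with a function $\Phi:Y\to\Omega$, the {\it height}. A matrix
from $(Y,\Phi)$ to $(Y',\Phi')$ is a function $a:Y'\times Y\to K$. To a
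non-zero entry $a(g,h)$ we assign the weight and the length
$$
v(a(g,h))\,u+\Phi'(g)-\Phi(h),\qquad |gh^{-1}| .
$$

\begin{defi}
The matrix $a$ is {\it controlled} if these pairs form a controlled set
$S_a$. For $K=\Q$ we also require all entries to lie in one ring
$\Z[1/m]$. A controlled matrix is {\it small} if all its weights are
positive.
\end{defi}

\begin{lemm}\label{l:matrices}
Controlled matrices can be added and multiplied, and multiplication is
associative. If $a$ is a small endomorphism of a weighted set, then $1-a$
has a controlled inverse of the form $1+a'$ with $a'$ small.
\end{lemm}

\begin{proof}
Call a family in $K$ summable if, for each $n$, only finitely many of its
non-zero members have $v\le n$. Such a family has a sum, independent of
order and grouping. If the sum is non-zero, its valuation is at least that
of some member.

Fix $g,h$. For each non-zero term $a(g,k)b(k,h)$, add the weights and the
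lengths of its two factors. The resulting pair lies in $S_a+S_b$, and its
weight differs by a constant from $u$ times the valuation of the term. By
Lemma \ref{l:sets}(1), these valuations are bounded below and each occurs
for finitely many $k$. So the terms are summable, and $ab$ is controlled
by Lemma \ref{l:sets}(2). Sums of matrices are treated in the same way,
and the argument for three factors gives associativity.

For $\sum_na^n$, apply this argument to the products along all paths from
$h$ to $g$. Use the monoid generated by $S_a+(0,1)$, which is controlled by
Lemma \ref{l:sets}(3).
\end{proof}

Let $N$ be a normal subgroup of $L$, and give $L/N$ a length function
with $|\bar g|\le|g|$. Suppose that $Y,Y'$ are unions of $N$-cosets, the
heights are constant on cosets, and $a(gn,hn)=a(g,h)$ for $n\in N$. The
{\it push-forward} of a controlled matrix $a$ is
$$
\bar a(\bar g,\bar h)=\sum_{n\in N}a(gn,h).
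$$
The same argument shows that this family is summable, that $\bar a$ is
controlled, and that $a\mapsto\bar a$ respects sums and products.

\begin{defi}
Let $\Gamma$ be an ordered abelian group with an element $u>0$, and let
$\zeta:L\to\Gamma$ be a homomorphism. The ring $\cS(L)$ of {\it controlled
series} consists of the series $f=\sum f(s)s$ over $K$ for which
$(g,h)\mapsto f(gh^{-1})$ is a controlled endomorphism of $(L,\zeta)$.
\end{defi}

We identify $f$ with this matrix. The ring $\cS(L)$ contains $KL$. If
$L'\subset L$ has finite index, then
$\cS(L)=\Z L\otimes_{\Z L'}\cS(L')$.

\section{Chain complexes over RFRS groups}

Let $G$ be a finitely generated RFRS group, with a chain $(G_i)$ as in
Definition \ref{d:rfrs}. Let $\pi_i:G_i\to A_i=(G_i)_\fab$ be the
projection, and put $N_0=G$, $N_{i+1}=\ker\pi_i$. The $N_i$ form a
decreasing sequence of normal subgroups of $G$. Since $N_i\subset G_i$,
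their intersection is trivial.

Fix a finite generating set of $G$. Subgroups of $G$ and of $G/N_i$ carry
the restriction of the word length. For a subgroup $L\subset G$, not
necessarily finitely generated, let $L_i$ be its image in $G/N_i$.

Fix also $K$, $\Gamma$, $u$ and a homomorphism $\zeta:G\to\Gamma$. For
$i\ge1$ it vanishes on $N_i$, so push-forward gives homomorphisms
$\cS(L)\to\cS(L_i)$. A perfect complex over $\cS(L)$ is {\it residually
acyclic} if it is acyclic over $\cS(L_i)$ for all large $i$. The first
three subsections are devoted to the following theorem.

\begin{theo}\label{t:detect}
For every subgroup $L\subset G$, a residually acyclic perfect complex
over $\cS(L)$ is acyclic.
\end{theo}

\subsection{Heights associated to the RFRS chain}

Choose an order on each $A_i$ and coset representatives $r$ for $G/G_i$.
Define $\Phi_i:G\to A_i$ by $\Phi_i(rh)=\pi_i(h)$ for $h\in G_i$. Then
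\begin{equation}\label{f:equiv}
\Phi_i(gh)=\Phi_i(g)+\pi_i(h)\qquad(g\in G,\ h\in G_i).
\end{equation}
Put $B_j=A_0\times\dots\times A_{j-1}$ and
$\Phi^j=(\Phi_0,\dots,\Phi_{j-1}):G\to B_j$.

\begin{lemm}\label{l:heights}
The map $\Phi^j$ induces an injection $G/N_j\to B_j$, and the resulting
order on $G/N_j$ is left-invariant. There is $c$ such that
$\|\Phi^j(g)-\Phi^j(h)\|\le c|gh^{-1}|$, in $G$ and in $G/N_i$ for
$i\ge j$.
\end{lemm}

\begin{proof}
If $g^{-1}g'\in N_i$, then by \eqref{f:equiv} we have
$\Phi_l(g')=\Phi_l(g)$ for $l<i$, and
$\Phi_i(g')-\Phi_i(g)=\pi_i(g^{-1}g')$. The last element depends only on
$g^{-1}g'$, and vanishes only if $g^{-1}g'\in N_{i+1}$. This proves the
first assertion. For a generator $s$, the difference
$\Phi^j(sg)-\Phi^j(g)$ depends only on $s$ and $gG_j$, so it is bounded.
This proves the second.
\end{proof}

Fix $L\subset G$. Let $\cN_j^\pm$ be the ring of controlled endomorphisms
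of the set $L$ with height $(\zeta,\pm\Phi^j)\in\Gamma\times B_j$ which
are {\it periodic}, that is,
$$a(gk,hk)=a(g,h)\quad\text{for }k\in L\cap G_j .$$
These translations preserve weights and lengths. Lemmas \ref{l:sets}(4)
and \ref{l:heights} give
$$\cS(L)=\cN_0^\pm\subset\cN_1^\pm\subset\cN_2^\pm\subset\cdots .$$
For $i\ge1$ define $\bar\cN_i^\pm$ in the same way, using the set $L_i$,
the height $(\zeta,\pm\Phi^i)$ and the image of $L\cap G_i$. This ring
contains $\cS(L_i)$, and push-forward maps $\cN_j^\pm$ to it for $j\le i$.
The $\Gamma$-component of a weight will be called the {\it main weight}.
It does not depend on the other components of the height.

\subsection{A division ring}

Call an element $a$ of $\cN_i^\pm$ or $\bar\cN_i^\pm$ {\it regular of
degree} $\delta\in\Gamma$ if the following hold:
\begin{itemize}
\item each column $h$ has a unique non-zero entry of least weight, say in
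the row $\sigma_a(h)$;
\item all these entries have main weight $\delta$;
\item the map $\sigma_a$ is a bijection.
\end{itemize}
In this case let $a_0$ be the matrix formed by these entries. Up to
translation it has finitely many non-zero entries, so $a_0^{-1}$ is
controlled. We have
\begin{equation}\label{f:factor}
a=(1+n)a_0,\quad\text{where }n=(a-a_0)a_0^{-1}\text{ is small}.
\end{equation}
Thus $a$ is invertible. The main weights of $a$ are at least $\delta$, and
those of $a^{-1}$ are at least $-\delta$.

\begin{lemm}\label{l:quot}
For $i\ge1$ the ring $\cS(L_i)$ is a right Ore domain. Its diagonal
embedding in $\bar\cN_i^+\times\bar\cN_i^-$ extends to its division ring
of fractions $\cF_i$. The two components of a non-zero element of $\cF_i$
are regular of the same degree.
\end{lemm}

\begin{proof}
Fix a sign, and order $L_i$ by $\pm\Phi^i$. Call a regular
$a\in\bar\cN_i^\pm$ {\it monotone} if $\sigma_a$ is increasing. Note that
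$\sigma_a(h)$ is the least row in which the column $h$ has an entry of
main weight $\deg a$.

Let $a,b$ be monotone. A term $a(g,k)b(k,h)$ has main weight at least
$\deg a+\deg b$. Equality forces $k\ge\sigma_b(h)$ and
$g\ge\sigma_a(k)\ge\sigma_a\sigma_b(h)$. For $g=\sigma_a\sigma_b(h)$ it
holds for exactly one $k$. So $ab$ is monotone of degree $\deg a+\deg b$.
In \eqref{f:factor} both $a_0^{-1}$ and $(1+n)^{-1}$ are monotone. Hence
the monotone elements form a group, and the degree is a homomorphism.

Let $0\ne f\in\cS(L_i)$, and let $\delta$ be its least weight in $\Gamma$.
The set $Y$ of $s\in L_i$ at which this weight occurs is finite. The entry
of least weight in the column $h$ lies in the row
$\sigma(h)=\min_{s\in Y}sh$. By left invariance of the order, $\sigma$ is
strictly increasing. It commutes with right translations by a subgroup of
finite index. Being injective, it permutes the finitely many orbits of
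that subgroup, so it is bijective. Thus $f$ is monotone of degree $\delta$
for both signs. In particular $\cS(L_i)$ is a domain.

The abelian group $A=L_i\cap A_{i-1}$ has finite index in $L_i$. So
$\cS(L_i)$ is a free right module of finite rank over the commutative
domain $\cS(A)$. Two non-zero principal right ideals both have full rank,
and hence intersect non-trivially. This is the Ore condition. The
remaining assertions follow, since each non-zero element of $\cF_i$ is a
quotient of two non-zero elements of $\cS(L_i)$.
\end{proof}

Let $\cD$ be the set of pairs
$f=(f^+,f^-)\in\bigcup_j\cN_j^+\times\cN_j^-$ whose push-forward lies in
$\cF_i$ for all large $i$. It is a ring containing $\cS(L)$.

\begin{prop}\label{p:division}
The ring $\cD$ is a division ring. For each non-zero $f\in\cD$ there is
$\delta\in\Gamma$ such that the main weights of both $f^+$ and $f^-$ are
at least $\delta$, and those of their inverses are at least $-\delta$.
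\end{prop}

\begin{proof}
Let $0\ne f\in\cD$, with $f^\pm\in\cN_j^\pm$. By Lemma \ref{l:sets}(1),
each non-zero column of $f^\pm$ has a finite non-empty set of entries of
least weight. There are finitely many columns up to translation. So for
large $i$, within each column, the rows of these entries are distinct
modulo $N_i$. Choose such an $i>j$ for which also $\bar f\in\cF_i$.

Regard $f^\pm$ as an element of $\cN_i^\pm$. By Lemma \ref{l:heights}, each
non-zero column $h$ now has a unique entry of least weight, in a row
$\sigma^\pm(h)$. The other entries of the column in the same $N_i$-coset
have larger valuation. Hence the column $\bar h$ of $\bar f^\pm$ is
non-zero. Its least weight is the same, and is attained in the row
$\overline{\sigma^\pm(h)}$.

In particular $\bar f\ne0$, so $\bar f^+$ and $\bar f^-$ are regular of
one degree $\delta$. It follows that neither $f^+$ nor $f^-$ has a zero
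column. The map $\sigma^\pm:L\to L$ covers a bijection of $L_i$ and
commutes with right translations by $L\cap N_i$, so it is a bijection.
Thus $f^+$ and $f^-$ are regular of degree $\delta$, and invertible. The
push-forward of $f^{-1}$ is the inverse of that of $f$, so
$f^{-1}\in\cD$.
\end{proof}

\subsection{Shortening a chain complex}

Theorem \ref{t:detect} follows from the next proposition by induction on
$b-a$, carried out for all subgroups $L$ at once. The induction starts
with $b<a$, when the complex is zero.

\begin{prop}\label{p:short}
Let $C$ be a residually acyclic perfect complex over $\cS(L)$,
concentrated in degrees $[a,b]$. There are a subgroup $L'\subset L$ and a
residually acyclic perfect complex $D$ over $\cS(L')$, concentrated in
degrees $[a,b-1]$, such that $H_*(D)\approx H_*(C)$.
\end{prop}

\begin{proof}
{\it Step 1. The subgroup $L'$.}
Over $\cD$ the complex $C$ is homotopy equivalent to a finite free complex
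with zero differential. The equivalence involves finitely many elements of
$\cD$, so it can be pushed forward to $\cF_i$ for large $i$. There $C$ is
acyclic, so the free complex is zero. Hence $C$ is acyclic over $\cD$, and
also over the division subring generated by $\cS(L)$.

Choose a contraction $s$ over this subring. Its entries lie in a ring $E$
generated by $\cS(L)$ and elements $f_1^{-1},\dots,f_t^{-1}$, where each
$f_k\ne0$ lies in the ring generated by $\cS(L)$ and
$f_1^{-1},\dots,f_{k-1}^{-1}$. Take $j\ge1$ with
$E\subset\cN_j^+\times\cN_j^-$.

Choose generators for the controlled sets of the $2t$ matrices
$(f_k^\pm)^{-1}$. Those of the form $(0,\beta)$ give finitely many positive
elements $\beta\in B_j$. Their convex hull misses $0$, so some homomorphism
$\theta:B_j\to\Z$ is positive on all of them. Put
$\varphi=\theta\circ\Phi^j$. Then $(f_k^\pm)^{-1}$ is controlled for the
height $(\zeta,\pm\varphi)\in\Gamma\times\Z$. By Lemma \ref{l:sets}(4) the
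same holds for elements of $\cS(L)$. So it holds for $f^\pm$ whenever
$f\in E$.

By \eqref{f:equiv} there is a homomorphism $\psi:L\cap G_j\to\Z$ with
$\varphi(gh)=\varphi(g)+\psi(h)$. Put $L'=\ker\psi$. For each $c$, the set
$\{g\in L\mid|\varphi(g)|\le c\}$ is a finite union of cosets $gL'$.

\smallskip
{\it Step 2. An additive category.}
Consider the weighted sets
$$
U^\pm=\big(L,(\zeta,\pm\varphi)\big),\quad
U=\big(L,(\zeta,-|\varphi|)\big),\quad
W=\big(L',(\zeta,0)\big).
$$
As morphisms take the controlled matrices invariant under right
translations by $L'$. Let $\cA$ be the category obtained by adding finite
direct sums and images of idempotents. By Lemma \ref{l:sets}(4) the ring
$\cS(L)$ acts on $U$. A morphism from $W$ is determined by its column at
$1$, and Lemma \ref{l:sets}(4),(5) give
\begin{equation}\label{f:hom}
\End(W)=\cS(L'),\qquad \Hom(W,U)=\cS(L).
\end{equation}

Write $x\equiv y$ if $x-y$ factors through a finite sum of copies of $W$.
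The coordinate projection of $U$ onto a coset $gL'$ factors through $W$, by
means of the bijection $l\mapsto gl$. So the coordinate projection $\Pi_c$
onto $\{|\varphi|\le c\}$ satisfies $\Pi_c\equiv0$.

The identity matrix defines morphisms $\iota^\pm:U\to U^\pm$, since its
weights lie in $\N\cdot(0,1)$. Let $P^+:U^+\to U$ and $P^-:U^-\to U$ be the
coordinate projections onto $\{\varphi<0\}$ and $\{\varphi\ge0\}$
respectively. Their weights are zero. We obtain morphisms
$$
\iota:U\to U^+\oplus U^-,\qquad P:U^+\oplus U^-\to U,\qquad P\iota=1 .
$$
An element $f\in E$ acts diagonally on $U^+\oplus U^-$. Put
$T(f)=Pf\iota$; this is an analogue of a Toeplitz operator. Its row $g$ is
that of $f^+$ if $\varphi(g)<0$, and that of $f^-$ otherwise. For
$f\in\cS(L)$ we have $f\iota=\iota f$ and $T(f)=f$.

\smallskip
{\it Step 3. For all $f,f'\in E$ we have $T(ff')\equiv T(f)T(f')$.}
Let $E'$ be the set of $f\in E$ with $f\iota\equiv\iota T(f)$. For
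$f,f'\in E'$ we have $ff'\iota\equiv\iota T(f)T(f')$. Applying $P$, we get
$T(ff')\equiv T(f)T(f')$, and hence $ff'\in E'$. So $E'$ is a subring
containing $\cS(L)$. To prove $E'=E$ it suffices to show that $f\in E'$ and
$f'=f^{-1}\in E$ imply $f'\in E'$.

Take $\delta$ for $f$ as in Proposition \ref{p:division}. By Lemma
\ref{l:sets}(1) there is $c\ge0$ such that every entry $f^\pm(g,k)$ of main
weight $\delta$ satisfies $\pm(\varphi(g)-\varphi(k))\ge-c$. Put
$d=T(f)T(f')-1$. If $\varphi(g)<-c$, then
$$
d(g,h)=\sum_{\varphi(k)\ge0}f^+(g,k)\,\big(f'^-(k,h)-f'^+(k,h)\big).
$$
In each non-zero term the first factor has main weight greater than
$\delta$, and the second has main weight at least $-\delta$. So the
non-zero entries of $d$ in the row $g$ have positive main weight. If
$\varphi(g)>c$ the same holds, with the signs exchanged and the sum taken
over $\varphi(k)<0$. Therefore $(1-\Pi_c)d$ is small, and
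$$T(f)T(f')\equiv1+(1-\Pi_c)d .$$
The right-hand side is invertible, so there is $y$ with $T(f)y\equiv1$. Then
$f\iota y\equiv\iota T(f)y\equiv\iota$, whence $f'\iota\equiv\iota y$.
Applying $P$ gives $y\equiv T(f')$. So $f'\in E'$.

\smallskip
{\it Step 4. The complex $D$.}
The matrices defining $C$ act on sums of copies of $U$ and define a complex
$C_U$ in $\cA$. Apply $T$ to the entries of $s$, and multiply on both sides
by the idempotents defining the modules of $C$. Call the result $s'$. The
chain map $\kappa=1-\partial s'-s'\partial$ of $C_U$ is homotopic to the
identity. By Step 3, $\kappa\equiv0$ in each degree.

Let $\cP\subset\cA$ be the full subcategory of summands of finite sums of
copies of $W$. By \eqref{f:hom} it is equivalent to the category of finitely
generated projective $\cS(L')$-modules. Consider the Verdier quotient
$K^b(\cA)/K^b(\cP)$ of the bounded homotopy categories. The map $\kappa$
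preserves the filtration of $C_U$ by degrees, and on each successive
quotient it becomes zero in the Verdier quotient. An endomorphism of an
exact triangle which is nilpotent on the outer terms is nilpotent on the
middle term. So $\kappa$ is nilpotent in the Verdier quotient, where it is
also the identity of $C_U$.

Hence $C_U$ is zero in the quotient, that is, it is a direct summand of an
object of $K^b(\cP)$. Idempotents split in the homotopy category of perfect
complexes. So $C_U$ is homotopy equivalent to a bounded complex $D$ in
$\cP$. We regard $D$ as a perfect complex over $\cS(L')$. Applying
$\Hom(W,-)$ and \eqref{f:hom}, we obtain $H_*(D)\approx H_*(C)$.

In the top degree $b$ we have $s\partial=1$, and therefore
$T(s)\partial=Ps\partial\iota=1$ there. So the top differential of $C_U$ is
split injective, and $\Hom(D,W)$ has no cohomology in degrees $\ge b$. As
long as the top degree of $D$ is at least $b$, its top differential is thus
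split injective, and we can remove a contractible summand. Similarly, since
$H_n(D)=0$ for $n<a$, we can remove the modules of degree less than $a$. Now
$D$ is concentrated in degrees $[a,b-1]$.

\smallskip
{\it Step 5. The complex $D$ is residually acyclic.}
For $i\ge j$ we have $L\cap N_i\subset L'$, and $\varphi$ is constant on the
cosets of $N_i$. Push-forward is an additive functor from $\cA$ to the
category constructed in the same way from $L'_i\subset L_i$. For large $i$,
the complex $C$ has a contraction over $\cS(L_i)$, and this ring acts on the
image of $U$. So the image of $C_U$ is contractible, and so is the image of
$D$. By \eqref{f:hom} for $L'_i$, this means that $D$ is acyclic over
$\cS(L'_i)$.
\end{proof}

\subsection{One covering for all cohomology classes}

We now return to real characters.

\begin{prop}\label{p:uniform}
Let $C$ be a perfect complex over $\Z G$.
\begin{enumerate}
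\item There are $i$ and $m$ such that $C$ is acyclic over
$\wh{\Z[1/m]G}_\xi$ for every $G_i$-acyclic $\xi$.
\item For $K=\F_p$ or $K=\Q_p$, there is $i$ such that $C$ is acyclic over
$\wh{KG}_{\xi,\lambda}$ for every $G_i$-acyclic $\xi$ and every $\lambda>0$.
\end{enumerate}
\end{prop}

\begin{proof}
Suppose one of the assertions is false. For each $j\ge1$ choose a
$G_j$-acyclic $\xi_j$ and a number $\lambda_j>0$ for which the conclusion
fails. In case (1) we take $K=\Q$, $m=j!$ and $\lambda_j=1$.

Fix a non-principal ultrafilter on the indices $j$; the words ``almost all''
refer to it. In the corresponding ultrapower of $\R$, let $\zeta(g)$ be the
class of $(\xi_j(g))_j$ and $u$ the class of $(\lambda_j)_j$. Let $\Gamma$ be
the ordered group generated by $\zeta(G)$ and $u$. It is free abelian of
finite rank. Choosing representatives for a basis, we get homomorphisms
$\theta_j:\Gamma\to\R$. For almost all $j$ we have $\theta_j\zeta=\xi_j$ and
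$\theta_j(u)=\lambda_j$. Each positive element of $\Gamma$ has positive image
for almost all $j$.

Fix $i$, and let $F$ be the finite set given by Proposition \ref{p:monic} for
$C|_{G_i}\otimes\Z A_i$. For $j\ge i$ the class $\xi_j$ is $G_i$-acyclic, by
Lemma \ref{l:covers}. So one element $f\in F$ is $\xi_j$-monic for almost all
$j$, with one and the same lowest term $\pm g$. Then $f=\pm g(1+n)$, where
$n$ has integer coefficients and $\zeta>0$ on its support. Hence $f$ is
invertible in $\cS(A_i)$, and $C|_{G_i}$ is acyclic over $\cS(A_i)$. As $A_i$
has finite index in $G/N_{i+1}$, the complex $C$ is acyclic over
$\cS(G/N_{i+1})$.

By Theorem \ref{t:detect}, $C$ has a contraction over $\cS(G)$. For almost all
$j$, the map $\theta_j$ is positive on the generators of the controlled sets
of its finitely many entries. For such $j$, each entry $f$ satisfies an
estimate
$$
\lambda_jv(f(g))+\xi_j(g)\ge\varepsilon|g|-c\qquad(\varepsilon>0)
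$$
on its support. So the contraction is defined over
$\wh{KG}_{\xi_j,\lambda_j}$, where products are given by the same sums. If
$K=\Q$, its coefficients lie in $\Z[1/j!]$ for large $j$. This contradicts the
choice of $\xi_j$ and $\lambda_j$.
\end{proof}

\begin{theo}\label{t:alg}
Let $G$ be a finitely generated virtually RFRS group, and $C$ a perfect
complex over $\Z G$. There is a normal subgroup $H\subset G$ of finite index
such that, for every $\xi:G\to\R$, the complex $C$ is acyclic over
$\wh{\Z G}_\xi$ if and only if $\xi$ is $H$-acyclic.
\end{theo}

\begin{proof}
One implication is Lemma \ref{l:covers}(1). For the other, suppose first that
$G$ is RFRS. Take $m$ from Proposition \ref{p:uniform}(1). Let $i$ be the
largest of the indices given by that proposition for $\Q$, and for $\F_p$ and
$\Q_p$ with $p\mid m$. By Lemma \ref{l:covers}(2) and Proposition
\ref{p:glue}, the subgroup $H=G_i$ has the required property.

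In general, apply this to an RFRS subgroup of finite index and use
\eqref{f:ind}. By Lemma \ref{l:covers}(2), the resulting subgroup can be
replaced by its normal core in $G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Apply Theorem \ref{t:alg} to $C=C_*(\widetilde X)$, and Proposition
\ref{p:monic} to $C|_H\otimes\Z[H_\fab]$. Together with Lemma
\ref{l:covers}(3), they show that each of (1), (3), (4) is equivalent to the
$H$-acyclicity of $\xi$. Condition (1) implies (2) by \eqref{f:incl}, and (2)
implies (3). Finally, the non-zero $\xi$ for which a given polynomial is
$\xi$-monic form a finite union of open polyhedral cones.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:sigma}]
Up to the sign convention, the ray of $\xi$ lies in $\Sigma^\infty(G;\Z)$ if
and only if $H_*(G;\wh{\Z G}_\xi)=0$. This is Sikorav's criterion; see
\cite{Fi1}. Apply Theorem \ref{t:alg} and Proposition \ref{p:monic} to a finite
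projective resolution of $\Z$.
\end{proof}

\subsection{Examples}\label{su:examples}

\begin{exam}[the assumption on the group]
Let $Y$ be the standard presentation complex of Higman's group. It is acyclic,
and its fundamental group is non-trivial with no non-trivial finite quotients.
Let $X=S^1\vee Y$. Finitely generated linear groups over commutative rings are
residually finite, so every $\rho$ is trivial on $\pi_1(Y)$. Hence every
non-zero $\xi$ is $\rho$-acyclic.

However, $\cV_h(X)$ is empty. Otherwise $H_*(Y,pt;\wh{\Z G}_\xi)=0$ for some
$\xi$. This is impossible, because the map $H_0(pt)\to H_0(Y)$ kills $g-1$ for
every $g\in\pi_1(Y)$.
\end{exam}

\begin{exam}[the coefficient ring]
Let $G=\langle x,t\mid txt^{-1}=x^{-1}\rangle$ be the group of the Klein
bottle. The element $z=x+x^{-1}+t^2$ is central in $\Z G$. Attach cells of
dimensions 3, 4, 4, 5 to the Klein bottle so that the relative chain complex is
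the Koszul complex of $(2,z)$. The last cell can be attached because
$\pi_4\to H_4$ is onto for a 2-connected space. Call the result $X$.

For $\rho:G\to GL(n,\Z)$, the twisted Novikov homology of $X$ consists of the
kernel and cokernel of $\rho(x)+\rho(x)^{-1}+\tau^2\rho(t)^2$ over the field
$\F_2((\tau))$ or $\F_2((\tau^{-1}))$. The determinant of this matrix has top
coefficient $1$. So all non-zero classes are $\rho$-acyclic. Now let
$H=\langle x,t^2\rangle$ and $\xi(t)>0$. The lowest part of $z$ is $x+x^{-1}$,
so $z$ is not invertible in $\wh{\F_2H}_\xi$. Thus $\xi\notin\cV_h(X)$.
\end{exam}

\begin{exam}[disjointness]
For $X=(S^1\vee S^1)\times T^2$, the set $\cV_h(X)$ consists of the classes
which are non-zero on $T^2$. This is the complement of a plane in $\R^4$. It is
connected and not convex, so it is not a disjoint union of open polyhedral
cones.
\end{exam}

\section{Three-dimensional manifolds}

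Let $M$ be a compact connected 3-manifold with $\chi(M)=0$. Put $G=\pi_1(M)$ and
$C=C_*(\widetilde M)$. We first treat the groups not covered by Theorem
\ref{t:alg}, and then replace $\rho_H$ by a representation with finite image.

\subsection{The abelian Novikov homology of a finite covering}

\begin{prop}\label{p:three}
There is a subgroup $H\subset G$ of finite index such that every non-zero
$H$-acyclic class lies in $\cV_h(M)$.
\end{prop}

\begin{proof}
By \eqref{f:ind} we may replace $M$ by a finite covering, so we assume that $M$
is orientable. For $\xi\ne0$ let $\Bbbk$ be the field of fractions of
$\Z[G/\ker\xi]$. It embeds in the field of fractions of the Novikov ring of
$G/\ker\xi$. So if $\xi$ is $H$-acyclic, then $H_*(\widetilde M/H;\Bbbk)=0$.

If $H_*(M;\Bbbk)=0$, duality gives $H_*(\partial M;\Bbbk)=0$, and then every
boundary component is a torus. So if some component is not a torus, there are
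no non-zero $G$-acyclic classes, and we take $H=G$. Assume from now on that
$\partial M$ consists of tori.

Suppose $M$ is not prime. Then a sphere cuts it into parts $M_1,M_2$ with
non-trivial fundamental groups. The group $G$ is residually finite \cite{AFW}.
Choose a normal subgroup $H$ of finite index $n$ containing neither
$\pi_1(M_1)$ nor $\pi_1(M_2)$. If $\xi\ne0$ were $H$-acyclic, the
Mayer--Vietoris sequence with coefficients $\Bbbk[G/H]$ would give
$n=\dim H_0(M_1)+\dim H_0(M_2)$. But both summands are less than $n$, and the
one for a part on which $\xi\ne0$ is zero. So there are no such classes.

If $M$ is prime, then $G$ is virtually RFRS unless $M$ is a closed aspherical
graph manifold, where we include Seifert and Sol manifolds. This follows from
the work of Agol, Wise, Liu and Przytycki--Wise; see \cite{AFW}. In the
remaining case $M$ has a finite covering of one of the following kinds (see
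\cite{AFW} for geometric manifolds, and \cite[\S2]{KL} for the others):
\begin{enumerate}
\item an orientable torus bundle over the circle;
\item an oriented circle bundle over a closed orientable surface of genus at
least 2;
\item a union along tori of products $\Sigma\times S^1$, where each $\Sigma$ is
an orientable surface of genus at least 2.
\end{enumerate}
Replace $M$ by this covering. We show that $H=G$ has the required property.

In case (1), $M$ fibres over a torus of dimension $b_1(M)$. Every non-zero class
contains the pull-back of a linear form, so it lies in
$\cV(M)\subset\cV_h(M)$.

In cases (2) and (3), let $\xi\ne0$ be $G$-acyclic, and let $M'\to\Sigma$ be one
of the circle bundles of which $M$ is made. Suppose $\xi$ vanishes on its fibre.
Then the local system $\Bbbk$ descends to $\Sigma$, and
$H_1(M';\Bbbk)\to H_1(\Sigma;\Bbbk)$ is onto. Since $H_*(M;\Bbbk)=0$, the map
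$H_1(\partial M';\Bbbk)\to H_1(M';\Bbbk)$ is onto. Hence
$H_1(\partial\Sigma;\Bbbk)\to H_1(\Sigma;\Bbbk)$ is onto. If $\Sigma$ has $r$
boundary circles, the first space has dimension at most $r$, and the second at
least $-\chi(\Sigma)\ge r+2$. This is a contradiction.

So the class $z$ of each fibre has $\xi(z)\ne0$, and $1-z$ is invertible in
$\wh{\Z G}_\xi$. With these coefficients the fibres are acyclic, and therefore
so are all the bundles and their boundary tori. The Mayer--Vietoris sequence
gives $\xi\in\cV_h(M)$.
\end{proof}

\subsection{One twisted Alexander polynomial for all Thurston cones}

\begin{lemm}\label{l:torsion}
Let $A,B$ be finitely generated free abelian groups, and let
$d\in\Z[B\times A]$. There is $n\ge1$ with the following property. For every
homomorphism $\xi:A\to\R$, extended by zero on $B$, if $d$ is invertible in the
Novikov ring of $B/nB\times A$ over $\Z$, then $d$ is $\xi$-monic.
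\end{lemm}

\begin{proof}
We may assume $d\ne0$. Write $d=\sum_{a\in Y}d_aa$ with $Y\subset A$ and
$0\ne d_a\in\Z B$. Let $\bar\Z$ be the ring of algebraic integers. For each
$a\in Y$ we choose a character $\alpha_a:B\to\bar\Z^\times$ of finite order which
is non-zero on $\prod_{a'\in Y}d_{a'}$. If $d_a$ is not a unit of $\Z B$, we also
require that $\alpha_a(d_a)$ is not a unit of $\bar\Z$.

The first requirement can be met because characters of finite order are Zariski
dense. For the second, a non-unit $d_a$ lies in a maximal ideal, whose residue
field is finite of some characteristic $p$. Fix a prime $\mathfrak p$ of $\bar\Z$
over $p$. We get a character $B\to(\bar\Z/\mathfrak p)^\times$ killing $d_a$, and
we lift it to a character $\alpha$ of finite order. For every $\beta$ of
$p$-power order we have $(\alpha\beta)(d_a)\in\mathfrak p$. The characters
$\alpha\beta$ are Zariski dense, so one of them also meets the first requirement.

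Let $n$ be a common multiple of the orders of the $\alpha_a$. Under the
hypothesis of the lemma, each $\alpha_a(d)$ is invertible in
$\wh{\bar\Z A}_\xi$. Since $\bar\Z$ is a domain, it is $\xi$-monic. Its support
is $Y$, so $\xi$ has a unique minimum point $a_0$ on $Y$. Moreover
$\alpha_{a_0}(d_{a_0})$ is a unit. Hence $d_{a_0}$ is a unit of $\Z B$, that is,
an element of $\pm B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:three}]
Take $H$ as in Proposition \ref{p:three}. By Lemma \ref{l:covers}(2) we may
assume that $\widetilde M/H$ is orientable. Let $B$ be the kernel of
$H_\fab\to G_\fab$. Choose a retraction $H_\fab\to B$. It gives an embedding
$H_\fab\subset B\times G_\fab$.

A handle decomposition shows \cite[Lemmas 5.1, 5.2]{P} that $C|_H$ is homotopy
equivalent to a free complex with ranks $1,l,l,1$ if $M$ is closed, and $1,l,l-1$
otherwise. The entries of $\partial_1$ are $1-g_i$, and in the closed case those
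of $\partial_3$ are $1-h_k$. Both families $(g_i)$ and $(h_k)$ generate $H$.

Given $\xi\ne0$, choose $g_i$, and in the closed case $h_k$, on which $\xi$ is
non-zero. Delete the corresponding basis elements, and let $d\in\Z[H_\fab]$ be
the determinant of the remaining square block of $\partial_2$. Consider any
commutative $\Z[H_\fab]$-algebra in which $1-g_i$ and $1-h_k$ are invertible.
Cancelling these entries, we see that $C|_H$ is acyclic over the algebra if and
only if $d$ is invertible in it.

Only finitely many minors $d$ occur as $\xi$ varies. Let $n$ be a common multiple
of the numbers given for them by Lemma \ref{l:torsion}, with $A=G_\fab$. Let $Q$
be a finite quotient of $G$ whose kernel is contained in the kernel of
$H\to B/nB$. Let $\bar H\subset Q$ be the image of $H$, and $\rho$ the regular
representation of $Q$ over $\Z$.

Suppose $\xi$ is $\rho$-acyclic. This means that $C$ is acyclic over
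$$
\wh{\Z[Q\times G_\fab]}_\xi=\Z G\otimes_{\Z H}\wh{\Z[\bar H\times G_\fab]}_\xi .
$$
So $C|_H$ is acyclic over the Novikov ring of $\bar H\times G_\fab$, and hence
over that of $B/nB\times G_\fab$. The minor $d$ is therefore invertible in the
last ring. By Lemma \ref{l:torsion} it is $\xi$-monic. Thus $\xi$ is $H$-acyclic,
and $\xi\in\cV_h(M)$. With \eqref{f:incl} this proves
$\cV_h(M)=\cV_{alg}(M,\rho)$.

For a closed 3-manifold, a non-zero class contains a closed form without zeros if
and only if $H_1(G;\wh{\Z G}_\xi)=0$. This is \cite[Theorem E]{BNS} combined with
Perelman's work; see \cite[\S4.2]{Sik}. Hence $\cV(M)=\cV_h(M)$, and the last
assertion follows from Theorem \ref{t:paj}.
\end{proof}

\end{document}
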